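\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\aff}{\mu_{\mathcal A}}

\title{The Oberlin affine curvature condition via osculating flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gressman's theorem that a polynomial or (locally) real analytic submanifold of $\R^n$, of any dimension, carries an essentially largest measure satisfying D.~Oberlin's affine curvature condition at the critical exponent, and that this exponent is sharp. The main step is a pointwise inequality: by a Frenet formula, the affine measure is dominated by the Euclidean volume swept out by a point of the submanifold together with its osculating flag. This replaces the reverse Sobolev inequalities of the earlier proofs. The sharpness example is verified by symmetry, with no results from invariant theory or frame theory.
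\end{abstract}

\section{Introduction}

Estimates for Fourier restriction and for convolution with measures on submanifolds depend on curvature, and they are unaffected by volume-preserving affine maps of the ambient space. For curves and hypersurfaces, the measures suited to this symmetry are affine arclength and affine hypersurface measure; see, for example, \cite{sjolin,dm,cz}. D.~Oberlin \cite{oberlin} isolated a geometric condition which is necessary for such estimates. Let $f : \M \to \R^n$ be a smooth immersion of a $d$-dimensional manifold, $1 \leq d \leq n$. A nonnegative Borel measure $\mu$ on $\M$ satisfies the Oberlin condition with exponent $\alpha > 0$ and constant $C_\mu$ if
\begin{equation}
\mu(f^{-1}(K)) \leq C_\mu |K|^\alpha \quad \mbox{for all compact convex } K \subset \R^n, \label{oberlin}
\end{equation}
where $|K|$ is Lebesgue measure. Oberlin showed that, on hypersurfaces of controlled complexity, affine hypersurface measure is essentially the largest measure satisfying \eqref{oberlin} with $\alpha = (n-1)/(n+1)$.

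Gressman \cite{g1} extended this result to all $d$ and $n$. List the nonconstant monomials in $d$ variables in order of increasing degree, let $\kappa_j$ be the degree of the $j$-th one, and put
\[ Q := \kappa_1 + \cdots + \kappa_n, \qquad \kappa := \kappa_n. \]
Gressman attached to $f$ a $Q$-linear tensor $\A$ and a measure $\aff$, whose definitions are recalled in Section \ref{necsec}, and proved the following theorem. Our purpose is to give a simpler proof of it, for the same measure. Throughout, $A \lesssim B$ means $A \leq CB$ with $C$ depending only on $d$ and $n$.

\begin{theorem}[Gressman] \label{main}
Let $f : \M \to \R^n$ be a smooth immersion of a $d$-dimensional manifold and let $\mu$ be a nonnegative Borel measure on $\M$.
\begin{enumerate}
\item \label{p1} If $\mu$ satisfies \eqref{oberlin} with $\alpha > d/Q$, then $\mu = 0$.
\item \label{p2} If $\mu$ satisfies \eqref{oberlin} with $\alpha = d/Q$, then $\mu \lesssim C_\mu \aff$.
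\item \label{p3} The measure $\aff$ satisfies \eqref{oberlin} with $\alpha = d/Q$ whenever $f$ has finite complexity in the sense of Section \ref{p3sec}. This includes the following cases.
\begin{enumerate}
\item $\M$ is an open subset of $\R^d$ and $f$ is a polynomial map. The constant is then $\lesssim (\deg f)^d$.
\item $\M$ is a relatively compact open subset of a real analytic manifold, to which $f$ extends as a real analytic map.
\end{enumerate}
\item \label{p4} For every $d$ and $n$ there is a polynomial embedding of $\R^d$ in $\R^n$ for which $\aff$ is a positive multiple of Lebesgue measure on $\R^d$ and satisfies \eqref{oberlin} with $\alpha = d/Q$.
\end{enumerate}
\end{theorem}

Most of the difficulty lies in Part \ref{p3}. In \cite{g1} it is deduced from an inequality of reverse Sobolev type on arbitrary measurable sets (Lemma 4 there; numbering refers to the 2017 arXiv version). That inequality is proved by constructing successive generations of vector fields on successively smaller subsets, and it is then applied in each variable of a multilinear determinant functional. The later and more general results of \cite{g2,g3}, which also yield inequalities of the form \eqref{oberlin}, rest on versions of the same lemma.

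The argument given here is modeled on the case of a plane curve with curvature $k$. Affine arclength $|k|^{1/3} ds$ is at most $(1 + |k|) ds$. The length and total curvature of the part of an algebraic curve inside a fixed square are bounded in terms of the degree, and an affine map puts any convex set inside that square. In general we let $P_k$ be the orthogonal projection onto the $k$-th osculating space, set $\Phi := (f, P_1, \ldots, P_{\kappa-1})$, and show that
\[ \aff \leq d^{d/2} \cdot (\mbox{the $d$-dimensional volume induced by } \Phi). \]
Projections are automatically bounded, so $\Phi$ is bounded wherever $f$ is, and its volume is controlled by counting solutions of equations.

Several ingredients have antecedents. It is classical that differentiating the osculating spaces produces the higher fundamental forms \cite{gh}, and the annihilators of these spaces are used in connection with \eqref{oberlin} in \cite[Section 7]{g3}. Bounding a volume by B\'ezout's Theorem is standard in integral geometry; Rose \cite[Proposition 2.13]{rose} applies this to the graph of a sphere-valued map in work on Radon-like transforms. Our proof of Parts \ref{p1} and \ref{p2} is a condensed form of the one in \cite{g1}. The example in Part \ref{p4} is also Gressman's, with his tight frame specialized to a harmonic one (see \cite{gkk}). He verifies it by factoring $\A$, passing to a larger group, computing critical point equations and invoking \cite{rs}. We use instead a congruence, a cyclic symmetry, and the inequality $e^x \geq 1 + x$, which is the form taken here by the convexity argument of Kempf and Ness \cite{kn}.

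Section \ref{necsec} defines $\aff$, establishes the Frenet formula, and proves Parts \ref{p1} and \ref{p2}. Section \ref{suffsec} proves Parts \ref{p3} and \ref{p4}. Section \ref{app} checks that polynomial and analytic maps have finite complexity. It quotes two classical bounds on numbers of solutions, the same two that are used in \cite{g1}. Apart from these, only linear algebra and basic real analysis are needed.

\section{The affine measure and necessity}
\label{necsec}

\subsection{Osculating spaces and the affine curvature tensor}

Given vector fields $X_{j,k}$ on $\M$ for $1 \leq j \leq n$ and $1 \leq k \leq \kappa_j$, which are $Q$ in number and will be ordered lexicographically, define
\begin{equation}
\A \big( (X_{j,k}) \big) := \det \big( X_{1,1} f, \ \ldots, \ X_{j,1} \cdots X_{j,\kappa_j} f, \ \ldots, \ X_{n,1} \cdots X_{n,\kappa_n} f \big). \label{adef}
\end{equation}
Let $D_k$ be the number of multiindices $\beta$ with $1 \leq |\beta| \leq k$. For $k < \kappa$, the columns in \eqref{adef} of order at most $k$ are precisely the first $D_k$.

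The $k$-th osculating space $O_k(p) \subset \R^n$ is the span of the vectors $\partial^\beta f(p)$ with $1 \leq |\beta| \leq k$; in particular $O_0 = \{0\}$. It does not depend on the coordinates and has dimension at most $D_k$. Let $U \subset \M$ be the open set on which $\dim O_{\kappa-1} = D_{\kappa-1}$. Outside $U$ the first $D_{\kappa-1}$ columns in \eqref{adef} are linearly dependent, so $\A = 0$ there. On $U$, for each $k < \kappa$, the vectors $\partial^\beta f$ with $1 \leq |\beta| \leq k$ are a local frame for $O_k$, and so the orthogonal projection $P_k$ onto $O_k$ is a smooth matrix-valued function. Define
\[ \Phi := (f, P_1, \ldots, P_{\kappa-1}) : U \to \R^L, \qquad L := n + (\kappa-1) n^2. \]

\begin{lemma} \label{frenet}
The value of \eqref{adef} at a point $p$ depends only on the values of the vector fields at $p$, and so defines a $Q$-linear form $\A_p$ on $T_p \M$. For $p \in U$ and $v_1, \ldots, v_Q \in T_p \M$,
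\begin{equation}
|\A_p(v_1,\ldots,v_Q)| \leq |d\Phi(v_1)| \cdots |d\Phi(v_Q)|. \label{hadamard}
\end{equation}
\end{lemma}

\begin{proof}
Since $\A$ vanishes outside $U$, we work on $U$. We claim that for $1 \leq k \leq \kappa$ and any vector fields $X_1,\ldots,X_k$,
\begin{equation}
X_1 \cdots X_k f \equiv (X_1 P_{k-1}) (X_2 P_{k-2}) \cdots (X_{k-1} P_1) (X_k f) \pmod{O_{k-1}}, \label{frenetid}
\end{equation}
where the right side is a product of $k-1$ matrices and a vector. For $k=1$ the two sides are equal. Suppose \eqref{frenetid} holds for some $k < \kappa$, call its two sides $u$ and $w$, and let $X$ be another vector field. The difference $u - w$ is a combination, with smooth coefficients, of the $\partial^\beta f$ with $1 \leq |\beta| \leq k-1$, so $Xu \equiv Xw \pmod{O_k}$. Moreover $w \in O_k$, that is, $w = P_k w$. Differentiating this identity gives
\[ Xw = (X P_k) w + P_k (Xw) \equiv (X P_k) w \pmod{O_k}, \]
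which proves \eqref{frenetid} for $k+1$.

Now replace the columns in \eqref{adef}, one at a time, by the corresponding right sides of \eqref{frenetid}. Replacing a column of order $k$ changes the determinant by another determinant which has $D_{k-1} + 1$ columns in $O_{k-1}$, hence by zero. In the resulting expression no vector field is differentiated, which proves the first assertion. Each vector field $X$ occurs in exactly one factor, $Xf$ or $XP_k$, whose norm is at most $|d\Phi(X)|$. Since a determinant is bounded by the product of the lengths of its columns, \eqref{hadamard} follows.
\end{proof}

\subsection{The associated measure}

For a basis $v = (v_1,\ldots,v_d)$ of $T_p \M$ and $I = (i_1,\ldots,i_Q) \in \{1,\ldots,d\}^Q$, write $v_I := (v_{i_1},\ldots,v_{i_Q})$ and
\[ \|\A_p\|_v^2 := \sum_I \A_p(v_I)^2. \]
This is a Hilbert--Schmidt norm, so it depends only on the inner product for which $v$ is orthonormal. In local coordinates $t$, set
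\begin{equation}
d\aff := \rho(t) \, dt, \qquad \rho(t) := \inf_v \frac{\|\A_t\|_v^{d/Q}}{|\det v|}, \label{mudef}
\end{equation}
where the infimum is over all bases and $\det v$ is computed in the coordinates. The function $\rho$ is an infimum of continuous functions, hence Borel and locally bounded. A change of coordinates multiplies every $|\det v|$ by the same Jacobian factor, so $\aff$ is a well-defined measure on $\M$. The quotient in \eqref{mudef} is unchanged by dilating $v$ or reversing one of its vectors. The infimum may therefore be restricted to $\det v = 1$, which is the definition in \cite{g1}.

If $f$ is replaced by $Tf + b$, with $T \in \mathrm{GL}(n,\R)$ and $b \in \R^n$, then $\A$ is multiplied by $\det T$. Indicating the immersion by a superscript, we obtain
\begin{equation}
\aff^{Tf+b} = |\det T|^{d/Q} \aff^f. \label{covariance}
\end{equation}

\subsection{Proof of Parts \ref{p1} and \ref{p2} of Theorem \ref{main}}

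We use a familiar consequence of Cramer's rule (compare \cite[Lemma 2]{g1}).

\begin{lemma} \label{box}
Let $S \subset \R^n$ be compact, let $b \in S$, and let $\Delta$ be the maximum of $|\det(x_1 - b, \ldots, x_n - b)|$ over $x_1,\ldots,x_n \in S$. For every $\epsilon > 0$ there is an invertible matrix $T$ with $S \subset b + T[-1,1]^n$ and $|\det T| \leq \Delta + \epsilon$.
\end{lemma}

\begin{proof}
If $\Delta > 0$, let $T$ have columns $x_j - b$ for a maximizing $n$-tuple. By Cramer's rule and maximality, the coordinates of $T^{-1}(x-b)$ lie in $[-1,1]$ for every $x \in S$. If $\Delta = 0$, then $S$ is a bounded subset of a hyperplane through $b$, and a sufficiently thin box will do.
\end{proof}

Suppose that $\mu$ satisfies \eqref{oberlin}. It suffices to work on a relatively compact open subset $W$ of a coordinate chart, since countably many such sets cover $\M$. Fix a basis $v$ of $\R^d$, and let $R_r(t)$ be the parallelepiped of all points $t + r \sum_i s_i v_i$ with $s \in [-1,1]^d$. Uniformly for $t \in W$ and $s \in [-1,1]^d$, as $r \to 0$,
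\[ f \Big( t + r \sum_i s_i v_i \Big) - f(t) = \sum_{1 \leq |\beta| \leq Q} \frac{r^{|\beta|} s^\beta}{\beta!} \, \partial_v^\beta f(t) + O(r^{Q+1}), \]
where $\partial_v$ denotes differentiation along the vectors $v_i$. Up to an error $O(r^{Q+1})$, the determinant of $n$ such differences is thus a combination, with coefficients in $[-1,1]$, of the terms
\[ r^{|\beta_1| + \cdots + |\beta_n|} \det \big( \partial_v^{\beta_1} f(t), \ldots, \partial_v^{\beta_n} f(t) \big). \]
Such a term vanishes unless the $\beta_j$ are distinct. If they are distinct and are arranged by increasing order, then $|\beta_j| \geq \kappa_j$ for each $j$. So either the term is $O(r^{Q+1})$, or $|\beta_j| = \kappa_j$ for all $j$ and the term equals $\pm r^Q \A_t(v_I)$ for some $I$. Apply Lemma \ref{box} to $S = f(R_r(t))$ and $b = f(t)$, use \eqref{oberlin} on the resulting parallelepiped, and let $\epsilon \to 0$. This gives
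\begin{equation}
\mu(R_r(t)) \leq C_\mu \big( C r^Q \|\A_t\|_v + O(r^{Q+1}) \big)^\alpha \label{knapp}
\end{equation}
uniformly for $t \in W$, with $C$ depending only on $d$ and $n$.

Taking $v$ to be the standard basis, we see that small cubes of side $r$ centered in $W$ have measure $O(r^{\alpha Q})$. Since $O(r^{-d})$ of them cover $W$, we get $\mu(W) = 0$ if $\alpha > d/Q$. This is Part \ref{p1}.

If $\alpha = d/Q$, decomposing open subsets of $W$ into small dyadic cubes shows that $\mu$ is bounded on $W$ by a multiple of Lebesgue measure, so $d\mu = h \, dt$ with $h$ bounded. At each Lebesgue point $t$ of $h$, and for every basis $v$, \eqref{knapp} yields
\[ h(t) = \lim_{r \to 0} \frac{\mu(R_r(t))}{(2r)^d |\det v|} \lesssim C_\mu \frac{\|\A_t\|_v^{d/Q}}{|\det v|}. \]
Taking the infimum over $v$ gives $h \lesssim C_\mu \rho$ almost everywhere. This is Part \ref{p2}.

\section{Sufficiency and sharpness}
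\label{suffsec}

\subsection{Comparison with the volume of the osculating flag}

The following pointwise inequality holds for every smooth immersion.

\begin{lemma} \label{compare}
In any coordinate chart, $\rho = 0$ outside $U$, and on $U$
\[ \rho \leq d^{d/2} \det \big( D\Phi^T D\Phi \big)^{1/2} \leq d^{d/2} \sum_J |\det D\Phi_J|, \]
where $\Phi_J$ runs over the $\binom{L}{d}$ maps into $\R^d$ formed from $d$ of the components of $\Phi$.
\end{lemma}

\begin{proof}
We have seen that $\A = 0$ outside $U$. On $U$ the map $\Phi$ is an immersion because $f$ is one. At a given point, choose a basis $v$ for which the vectors $d\Phi(v_i)$ are orthonormal. Then $|\det v|^{-1} = \det(D\Phi^T D\Phi)^{1/2}$, while \eqref{hadamard} gives $\|\A\|_v \leq d^{Q/2}$. Using this basis in \eqref{mudef} proves the first inequality. The second follows from the Cauchy--Binet formula.
\end{proof}

\subsection{Proof of Part \ref{p3} of Theorem \ref{main}}
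\label{p3sec}

Call a solution of a system $g_1 = \cdots = g_d = 0$ in $d$ variables nondegenerate if the Jacobian determinant of $(g_1,\ldots,g_d)$ is nonzero there. We say that $f$ has \emph{complexity at most $N$} on a coordinate chart $\Omega$ if there are at most $N$ nondegenerate solutions in $\Omega$ whenever each $g_i$ is a polynomial of degree at most $2n$ in the components of the vectors $\partial^\beta f$, $0 \leq |\beta| < \kappa$. We say that $f$ has \emph{finite complexity} if $\M$ is covered by finitely many charts on which this holds for some $N$. The two cases named in Part \ref{p3} are checked in Section \ref{app}.

Summing over charts, we may assume that $\M = \Omega$ and that $f$ has complexity at most $N$. We will prove that
\begin{equation}
\aff(f^{-1}(K)) \lesssim N |K|^{d/Q}. \label{goal}
\end{equation}

First let $K = [-1,1]^n$ and $E := U \cap f^{-1}(K)$. The entries of an orthogonal projection lie in $[-1,1]$, so each $\Phi_J$ maps $E$ into $[-1,1]^d$. If $B$ is the $n \times D_k$ matrix with columns $\partial^\beta f$, $1 \leq |\beta| \leq k$, then on $U$
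\[ P_k = B (B^T B)^{-1} B^T = \frac{B \, \mathrm{adj}(B^T B) \, B^T}{\det (B^T B)}. \]
The numerator and denominator have degree $2 D_k \leq 2n$ in the entries of $B$, and the denominator does not vanish on $U$. Clearing denominators thus turns the system $\Phi_J(t) = y$ into one of the kind just described, and nondegenerate solutions remain nondegenerate. So for each $y$ there are at most $N$ of them. By Lemma \ref{compare} and the change of variables formula with multiplicities,
\begin{equation}
\aff \big( f^{-1}([-1,1]^n) \big) \leq d^{d/2} \sum_J \int_E |\det D\Phi_J| \, dt \leq d^{d/2} \binom{L}{d} 2^d N. \label{cube}
\end{equation}

Now let $K$ be any nonempty compact convex set and let $b \in K$. Simplices with vertices in $K$ have volume at most $|K|$, so Lemma \ref{box} provides $T$ with $K \subset b + T[-1,1]^n$ and $|\det T| \leq n! |K| + \epsilon$. The components of $\tilde f := T^{-1}(f - b)$ and of its derivatives are affine functions of those of $f$ and its derivatives, so $\tilde f$ also has complexity at most $N$. By \eqref{covariance}, and by \eqref{cube} applied to $\tilde f$,
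\[ \aff^f(f^{-1}(K)) \leq |\det T|^{d/Q} \aff^{\tilde f} \big( \tilde f^{-1}([-1,1]^n) \big) \lesssim N (n! |K| + \epsilon)^{d/Q}. \]
Letting $\epsilon \to 0$ proves \eqref{goal}.

\subsection{Proof of Part \ref{p4} of Theorem \ref{main}}

By Part \ref{p3}, it is enough to find a polynomial embedding for which $\rho$ is a positive constant. If $n = d$, the identity map has $\A = \det$ and $\rho = \sqrt{d!}$. Assume then that $n > d$, so that $\kappa \geq 2$, and let $m := n - D_{\kappa-1}$. This is at most the number of monomials of degree $\kappa$.

\paragraph{The embedding.}
Let $\sigma$ be the cyclic permutation of the coordinates of $\R^d$. The monomials of degree $\kappa$ other than $t_1^\kappa, \ldots, t_d^\kappa$ fall into $\sigma$-orbits of size at most $d$. Choose a maximal union of such orbits having $m' \leq m$ elements. Then $m - m' \leq d$, because either some remaining orbit is too large to be added or only the $d$ pure powers remain. On the span of the pure powers, $\sigma$ acts by an orthogonal matrix with a nonzero fixed vector. This span is therefore a direct sum of invariant lines and planes, including at least one line, and so it has invariant subspaces of every dimension from $0$ to $d$. Choose one of dimension $m - m'$. Let the components of $f$ be
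\begin{itemize}
\item all monomials of degrees $1, \ldots, \kappa - 1$,
\item the $m'$ chosen monomials of degree $\kappa$, and
\item a basis of the chosen space of combinations of $t_1^\kappa, \ldots, t_d^\kappa$.
\end{itemize}
These are linearly independent homogeneous polynomials of degrees $\kappa_1,\ldots,\kappa_n$. They include $t_1,\ldots,t_d$, so $f$ is an embedding.

\paragraph{The tensor.}
Let $e$ be the standard basis, and let $\nu(I) \in \Z^d$ record how many times each index occurs in $I$. Then
\[ \A(e_I) = \det \big( \partial^{\beta_1} f, \ldots, \partial^{\beta_n} f \big) = \sum_{\pi \in S_n} \mathrm{sgn}(\pi) \prod_{j=1}^n \partial^{\beta_j} f_{\pi(j)}, \]
where $|\beta_j| = \kappa_j$ and $\beta_1 + \cdots + \beta_n = \nu(I)$. A product in this sum vanishes identically unless $|\beta_j| \leq \deg f_{\pi(j)}$ for every $j$. Both sides of these inequalities sum to $Q$, so equality must hold throughout. Hence the product is constant, and it is nonzero only if $t^{\beta_j}$ occurs in $f_{\pi(j)}$ for every $j$. In particular $\A$ does not depend on $t$. It has three further properties.
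\begin{enumerate}
\item[(i)] \emph{$\A \neq 0$.} The vectors $\partial^\beta f(0)$, $1 \leq |\beta| \leq \kappa$, span $\R^n$ because the components of $f$ are independent. Those with $|\beta| < \kappa$ are nonzero multiples of distinct coordinate vectors, so they can be completed to a basis by $m$ of those with $|\beta| = \kappa$.
\item[(ii)] \emph{$\A(e_I) \A(e_{I'}) = 0$ if $I$ and $I'$ differ in exactly one place.} The exponents occurring in any one component of $f$ are all congruent modulo $\kappa \Z^d$. So the vectors $\nu(I)$ with $\A(e_I) \neq 0$ lie in a single class modulo $\kappa \Z^d$, whereas $\nu(I) - \nu(I')$ has an entry equal to $1$.
\item[(iii)] \emph{$\A(\sigma x_1, \ldots, \sigma x_Q) = \pm \A(x_1,\ldots,x_Q)$.} The span of the components is $\sigma$-invariant, so $f \circ \sigma = Gf$ for a matrix $G$ with $G^d$ equal to the identity. The factor in question is $\det G = \pm 1$.
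\end{enumerate}

\paragraph{The infimum.}
For $x \in \R^d$, insert $x$ into one of the $Q$ arguments of $\A$, take the squared Euclidean Hilbert--Schmidt norm of the resulting $(Q-1)$-linear form, and sum over the $Q$ choices of argument. This defines a quadratic form $q(x)$. It is diagonal in the standard basis by (ii) and $\sigma$-invariant by (iii), so $q(x) = c|x|^2$ for some $c$. Computing $q$ in an arbitrary orthonormal basis $u$, we find that
\begin{equation}
\sum_I \nu_i(I) \A(u_I)^2 = q(u_i) = c, \qquad i = 1,\ldots,d. \label{balanced}
\end{equation}
Let $v$ be any basis with $\det v = 1$. By the spectral theorem, the inner product for which $v$ is orthonormal has an orthonormal basis $(\exp(\lambda_i) u_i)_{i=1}^d$, where $u$ is orthonormal in the Euclidean sense and $\sum_i \lambda_i = 0$. By \eqref{balanced},
\begin{align*}
\|\A\|_v^2 & = \sum_I \exp \big( 2 \lambda \cdot \nu(I) \big) \A(u_I)^2 \geq \sum_I \big( 1 + 2 \lambda \cdot \nu(I) \big) \A(u_I)^2 \\
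& = \|\A\|_u^2 + 2c \sum_i \lambda_i = \|\A\|_e^2.
\end{align*}
Thus $\rho$ equals the constant $\|\A\|_e^{d/Q}$, which is positive by (i). This proves Part \ref{p4}.

\section{Appendix: Polynomial and real analytic maps have finite complexity}
\label{app}

Suppose first that $f$ is a polynomial map. Each $g_i$ in the definition of complexity is then a polynomial in $t$ of degree at most $2n \deg f$. B\'ezout's Theorem states that $d$ polynomial equations of degree at most $\delta$ in $d$ variables have at most $\delta^d$ nondegenerate real solutions \cite[Section 11.5]{bcr}. So $f$ has complexity at most $(2n \deg f)^d$ on any open subset of $\R^d$, and \eqref{goal} gives case (a) of Part \ref{p3}.

For case (b) we use the following finiteness theorem, which goes back to Gabrielov \cite{gabrielov}; see \cite[Theorem 3.14]{bm} or \cite{vdm}.
\begin{quote}
If $Y$ and $Z$ are closed cubes in Euclidean spaces and $F$ is a real analytic map on a neighborhood of $Y \times Z$, then the number of connected components of $\{ t \in Y : F(t,z) = 0 \}$ is bounded independently of $z \in Z$.
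\end{quote}
Cover the closure of $\M$ by the interiors of finitely many closed cubes $Y$, each contained in an analytic chart of the larger manifold. For one such cube, let $h_1, \ldots, h_\ell$ be the monomials of degree at most $2n$ in the components of the $\partial^\beta f$, $0 \leq |\beta| < \kappa$. These functions are analytic near $Y$. After multiplication by a positive constant, every system in the definition of complexity takes the form
\[ \sum_{j=1}^\ell z_{ij} h_j(t) = 0, \qquad i = 1,\ldots,d, \]
with $z \in [-1,1]^{d\ell}$. A nondegenerate solution is isolated and is therefore a connected component of the solution set. The quoted theorem bounds the number of such solutions uniformly in $z$. Hence $f$ has finite complexity, and the proof of Theorem \ref{main} is complete.

\end{document}
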